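\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\I}{\mathcal{I}_{n}(w,\lambda,g)}
\newcommand{\lp}{\lambda^{+}(n)}
\newcommand{\fix}{\#\mathrm{fix}}

\begin{document}
\title{Switchings and surface relations in symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\chi$ be a stable irreducible character of $S_n$, let $R_g=[a_1,b_1]\cdots[a_g,b_g]$, and let $w$ be a shortest word representing a non-trivial conjugacy class of the genus $g$ surface group. Cassidy proved that $\chi(R_g(h))\,\fix(w(h))$ has mean $O(1/\dim\chi)$ over $h\in S_n^{2g}$. We give a short proof which needs no projection formula and no Weingarten calculus. The cancellation comes from an involution that switches two edges of a graph, and the remaining terms are bounded by a local count at each vertex. The same argument gives Cassidy's sharper bound when the shortest word is unique.
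\end{abstract}

\section{Introduction}

Fix $g\ge2$, and let $F_{2g}$ be the free group on $a_1,b_1,\dots,a_g,b_g$. Substituting permutations for the generators turns each word $w$ into a word map $S_n^{2g}\to S_n$, $h\mapsto w(h)$. The word of most interest here is
\[
R=R_g=[a_1,b_1]\cdots[a_g,b_g],\qquad [a,b]=aba^{-1}b^{-1},
\]
which is the relator of the surface group $\Gamma_g=\langle a_1,b_1,\dots,a_g,b_g:R\rangle$.

For a Young diagram $\lambda\vdash k$ and $n\ge2k$, put $\lp=(n-k,\lambda)\vdash n$. The corresponding \emph{stable irreducible character} $\chi^{\lp}$ of $S_n$ has dimension $d_{\lp}$ of order $n^k$. We consider the integral
\[
\I=\int_{S_n^{2g}}\chi^{\lp}(R(h))\,\fix(w(h))\,dh
\]
against the uniform probability measure, where $\fix$ counts fixed points. Write $\ell(w)$ for the length of $w$. Our purpose is to give a simple proof of the main theorem of \cite{Cas26}.

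\begin{thm}[Cassidy]\label{thm:main}
Let $e\ne\gamma\in\Gamma_g$, and let $w$ have minimal length among the words representing conjugates of $\gamma$. Then, for every $k\ge0$ and $\lambda\vdash k$,
\[
\I=O_{k,\ell(w),g}\left(\frac1{n^{k}}\right)=O_{k,\ell(w),g}\left(\frac1{d_{\lp}}\right).
\]
\end{thm}

A small change to one parameter in the proof also gives the second theorem of that paper.

\begin{thm}[Cassidy]\label{thm:unique}
Suppose in addition that $k\ge1$, and that the cyclic permutations of $w$ are the only such words of minimal length. Then $\I=O_{k,\ell(w),g}(n^{-k-1})$.
\end{thm}

The proof has two parts. In \S\ref{sec:int} we replace the character by one matrix coefficient, which sees only the images of $1,\dots,2k$ and changes sign when the images of $2i-1$ and $2i$ are exchanged. We follow these $2k$ points as they read $R$. If the two points of a pair simultaneously cross edges that nothing else uses, then switching those edges cancels the term. In \S\ref{sec:euler} we show that every term left over is carried by a graph of non-positive Euler characteristic, and this is exactly the bound required. The only outside results used are the textbook facts listed in \S\ref{sec:rep}.

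\subsection{Application: Expected number of fixed points}

These integrals arise from a uniformly random $\phi_n\in\hom(\Gamma_g,S_n)$. Suppose that $w$ represents a conjugate of $\gamma$ and that $\ell(w)\le q$. The truncation estimate of Magee, Puder and van Handel \cite[Proposition 4.4]{MPvH25}, in the form quoted in \cite[\S1.1]{Cas26}, reads
\[
\mathbb{E}\left[\fix(\phi_n(\gamma))\right]=\frac{2}{\zeta^{S_n}(2g-2)}\sum_{|\lambda|\le4q}d_{\lp}\,\I+O_{q,g}(n^{-q}).
\]
Here $\zeta^{S_n}(s)=\sum_{\mu\vdash n}d_\mu^{-s}$, and $\zeta^{S_n}(2g-2)\to2$ by \cite{LS04}. As Cassidy observes, Theorem \ref{thm:main} bounds each of the finitely many summands. It therefore recovers the result of Magee and Puder \cite{MP23} that this expectation stays bounded when $\gamma\neq e$.

\subsection{Related work}

\subsubsection*{The earlier proof}

The plan of first exhibiting cancellation and then bounding an Euler characteristic is due to Magee \cite{Mag25} for unitary groups (see also \cite{Dah26}), and to Cassidy \cite{Cas24,Cas26} for symmetric groups. We keep this plan and replace both halves.

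In \cite{Cas26}, the first half inserts the projection formula of \cite{Cas23}, which rests on Schur--Weyl--Jones duality, between the letters of $R$. It then expands by the Weingarten calculus and simplifies the resulting sum over set partitions. Here this is replaced by the involution in Proposition \ref{prop:switch}.

The second half of \cite{Cas26} builds a $2$-complex with an angle structure in the sense of \cite{Wis04}, divides its boundary into pieces, modifies it by an unzipping procedure, and treats degenerate boundaries separately. Here this is replaced by Lemma \ref{lem:discharge}, in which a potential defined along $w$ makes the estimate local.

\subsubsection*{Borrowed ideas}

A vector that is antisymmetric under $k$ disjoint transpositions is also the starting point of \cite{Cas23}, where it is used to derive the projection formula. Edge switchings are a standard tool for random graphs \cite{McK81}. Counting labelled graphs by Euler characteristic goes back to \cite{Nic94,LP10}. Lemma \ref{lem:taut} restates the inequality \cite[Lemma 5.18]{MP23}, which comes from work of Dehn \cite{Deh12} and Birman--Series \cite{BS87}; we include a direct proof. The charges in Lemma \ref{lem:discharge} are a form of the combinatorial Gauss--Bonnet count used in \cite{Cas26}. That lemma is also close in spirit to the $w$-cycles theorem \cite{HW16,LW17} and its strengthening in \cite{TS26}, though we use neither.

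\section{Background}

\subsection{Representation theory of $S_n$}\label{sec:rep}

Write $[n]=\{1,\dots,n\}$. Permutations act on the right and are multiplied from left to right. The other convention gives the same integral, because inversion exchanges the two conventions and preserves cycle type.

For $\mu\vdash n$, let $(\pi^\mu,V^\mu)$ be the corresponding irreducible unitary representation, with character $\chi^\mu$ and dimension $d_\mu$. Besides Frobenius reciprocity, we need three facts, for which see \cite{FH91} and \cite[I.5 and I.7]{Mac95}.
\begin{itemize}
\item The dimension $d_\mu$ counts the standard tableaux of shape $\mu$. Such a tableau is determined by its entries below the first row, so $d_{\lp}\le n^k$.
\item By Schur's lemma, $\frac1{n!}\sum_{\tau\in S_n}\pi^\mu(\tau\sigma\tau^{-1})=\frac{\chi^\mu(\sigma)}{d_\mu}\,\mathrm{Id}$.
\item By Pieri's rule, for $\mu\vdash m$ the representation $\mathrm{Ind}_{S_m\times S_2}^{S_{m+2}}(V^\mu\otimes\mathrm{sign})$ contains $V^\nu$ whenever $\nu$ is obtained from $\mu$ by adding two boxes in different rows.
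\end{itemize}

\subsection{A matrix coefficient}

Fix $\lambda\vdash k$ and $n\ge2k$. For $i\in[k]$, let $t_i$ be the transposition $(2i-1\ \ 2i)$.

\begin{lem}\label{lem:psi}
There is a function $\psi:S_n\to\mathbb{C}$ with $|\psi|\le1$ such that, for all $\sigma\in S_n$:
\begin{enumerate}
\item[(a)] $\chi^{\lp}(\sigma)=\frac{d_{\lp}}{n!}\sum_{\tau\in S_n}\psi(\tau\sigma\tau^{-1})$;
\item[(b)] $\psi(\sigma)$ depends only on the restriction of $\sigma$ to $[2k]$;
\item[(c)] $\psi(t_i\sigma)=-\psi(\sigma)$ for each $i\in[k]$;
\item[(d)] if $\psi(\sigma)\ne0$, then $\sigma$ sends at least $k$ points of $[2k]$ into $[2k]$.
\end{enumerate}
\end{lem}

\begin{proof}
Build $\lambda$ one box at a time, as $\emptyset=\lambda^{(0)}\subset\dots\subset\lambda^{(k)}=\lambda$. Each $(n-2k+j,\lambda^{(j)})$ is a Young diagram, and for $j\ge1$ it arises from the previous one by adding two boxes in different rows. By Pieri's rule, $V^{\lp}$ occurs in the representation induced from $\mathrm{sign}^{\otimes k}\otimes\mathrm{triv}$ on $S_2^k\times S_{n-2k}$. By Frobenius reciprocity, $V^{\lp}$ contains a unit vector $\xi$ which is negated by every $t_i$ and fixed by the pointwise stabiliser $H$ of $[2k]$.

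Put $\psi(\sigma)=\langle\pi^{\lp}(\sigma)\xi,\xi\rangle$. Then (a) is Schur's lemma and (c) is immediate. Multiplying $\sigma$ on either side by an element of $H$ does not change $\psi(\sigma)$, which gives (b). For (d), suppose that $\sigma$ sends both $2i-1$ and $2i$ outside $[2k]$. Then $t_i\sigma=\sigma t$ for a transposition $t\in H$, so $-\psi(\sigma)=\psi(\sigma)$. Hence, if $\psi(\sigma)\neq0$, each of the $k$ pairs has a member that is sent into $[2k]$.
\end{proof}

\subsection{Surface words and labelled graphs}\label{sec:darts}

A \emph{letter} is a generator or its inverse. Each of the $4g$ letters occurs exactly once in $R$. Let $x^+$ be the letter that follows $x$ when $R$ is read cyclically, and put $\rho(x)=(x^{-1})^+$. Then $\rho$ permutes the letters in a single cycle:
\[
a_1\mapsto b_1^{-1}\mapsto a_1^{-1}\mapsto b_1\mapsto a_2\mapsto\dots\mapsto b_g\mapsto a_1 .
\]

Given $h\in S_n^{2g}$, write $h_x$ for the permutation assigned to the letter $x$, so that $h_{x^{-1}}=h_x^{-1}$. Let $X_h$ be the graph on $[n]$ with an $x$-labelled edge from $v$ to $vh_x$ for each vertex $v$ and each generator $x$. A \emph{dart} is an edge together with a direction of travel. Formally it is a pair $e=(v,x)$ with $x$ a letter, and it runs from $v$ to $vh_x$. We define
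\[
\bar e=(vh_x,x^{-1}),\qquad \rho e=(v,\rho(x)),\qquad e^+=\rho\bar e=(vh_x,x^+).
\]
Thus $\bar e$ is the reverse of $e$, the map $\rho$ rotates the $4g$ darts leaving a vertex, and the \emph{successor} $e^+$ continues $e$ along $R$. The map $e\mapsto e^+$ is a bijection, so every dart also has a \emph{predecessor}.

For each vertex $v$ and word $u$ there is exactly one path from $v$ reading $u$, and it ends at $v\,u(h)$. The Euler characteristic of a finite graph $G$ is $\chi(G)=|V(G)|-|E(G)|$.

\section{Combinatorial integration}\label{sec:int}

In this section $w$ is any non-empty word, and implied constants depend only on $k$, $\ell(w)$ and $g$.

\subsection{A sign-reversing involution}

A \emph{configuration} is a pair $(h,z)$, where $h\in S_n^{2g}$ and $z$ is a fixed point of $w(h)$. Conjugating all coordinates of $h$ by the same permutation preserves both the measure and $\fix(w(h))$. So Lemma \ref{lem:psi}(a) gives
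\begin{equation}\label{eq:sum}
\I=\frac{d_{\lp}}{(n!)^{2g}}\sum_{(h,z)}\psi(R(h)).
\end{equation}

A configuration determines the following paths in $X_h$: the closed path $L$ from $z$ reading $w$ and, for each $j\in[2k]$, the path $P_j$ from $j$ reading $R$. Let $e_{j,s}$ be the $s$-th dart of $P_j$, and let $D$ be the set of all these darts. The $e_{j,s}$ are distinct, since the label determines $s$ and the initial vertex then determines $j$.

Call $e\in D$ \emph{shared} if $\bar e\in D$ or if the edge of $e$ lies on $L$. Otherwise call it \emph{lone}. Thus the edge of a lone dart is crossed exactly once in total by $L,P_1,\dots,P_{2k}$.

\begin{defn}
A configuration is \emph{admissible} if
\begin{enumerate}
\item[(A1)] for all $i\in[k]$ and $s\in[4g]$, at least one of $e_{2i-1,s}$ and $e_{2i,s}$ is shared, and
\item[(A2)] at least $k$ of the paths $P_j$ end in $[2k]$.
\end{enumerate}
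\end{defn}

\begin{prop}\label{prop:switch}
The sum in \eqref{eq:sum} may be restricted to admissible configurations.
\end{prop}

\begin{proof}
Suppose that (A1) fails for $(h,z)$. Let $(i,s)$ be the lexicographically first pair for which $e_{2i-1,s}=(v,x)$ and $e_{2i,s}=(v',x)$ are both lone. Define $h'$ by replacing $h_x$ with $(v\ v')h_x$, and changing $h_{x^{-1}}$ accordingly. This exchanges the terminal vertices of the two darts and affects no other edge.

Each of the two edges was crossed only once. Hence $L$ is unchanged, and $(h',z)$ is a configuration. The paths $P_j$ with $j\ne2i-1,2i$ are also unchanged. The paths $P_{2i-1}$ and $P_{2i}$ are as before until step $s$. They then cross the two new edges, and each continues along the old route of the other. So $R(h')$ agrees with $t_iR(h)$ on $[2k]$, and Lemma \ref{lem:psi}(b),(c) give
\[
\psi(R(h'))=-\psi(R(h)).
\]

The two new edges are crossed once each, and every other edge is crossed as often as before. For each $s'>s$, the darts $e_{2i-1,s'}$ and $e_{2i,s'}$ have merely traded names. Therefore (A1) fails at exactly the same pairs as before, and repeating the operation returns $(h,z)$. It follows that the configurations violating (A1) cancel in pairs. Of the others, those violating (A2) contribute $0$ by Lemma \ref{lem:psi}(d).
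\end{proof}

\subsection{Counting graphs}

Let $G(h,z)$ be the subgraph $L\cup P_1\cup\dots\cup P_{2k}$ of $X_h$.

\begin{cor}\label{cor:count}
If $\chi(G(h,z))\le m$ for every admissible configuration, then $\I=O(n^{m-k})$.
\end{cor}

\begin{proof}
Regard $G(h,z)$ as an edge-labelled graph with distinguished vertices $1,\dots,2k$ and $z$. It has at most $8gk+\ell(w)$ edges and no isolated vertices, so only $O(1)$ isomorphism types occur.

Fix a type that occurs for an admissible configuration. Suppose it has $V$ vertices and $E$ edges, of which $E_x$ are labelled by the generator $x$. The vertices other than $1,\dots,2k$ can be placed in $[n]$ in at most $n^{V-2k}$ ways, and a placement determines $z$. The proportion of $h$ for which $X_h$ contains the placed edges is
\[
\prod_x\frac{1}{n(n-1)\cdots(n-E_x+1)}=O(n^{-E}).
\]
Since $|\psi|\le1$ and $d_{\lp}\le n^k$, this type contributes $O(n^k\,n^{V-2k}\,n^{-E})=O(n^{m-k})$ to the restricted sum.
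\end{proof}

Theorem \ref{thm:main} therefore follows from the next proposition, which is proved in \S\ref{sec:euler}.

\begin{prop}\label{prop:euler}
If $w$ is as in Theorem \ref{thm:main}, then $\chi(G(h,z))\le0$ for every admissible configuration.
\end{prop}

\section{Bounding Euler characteristic}\label{sec:euler}

We use two parameters,
\[
0<\theta\le\tfrac14\qquad\text{and}\qquad\alpha=\tfrac12-\theta,
\]
so that $\alpha\ge\theta$ and $4g\alpha\ge1$. For Theorem \ref{thm:main} only the value $\theta=\frac1{4g}$ is needed.

\subsection{Weights of shortest words}

A \emph{turn} is a pair of consecutive letters $xy$ with $y\ne x^{-1}$. Its \emph{size} is the unique $c\in\{1,\dots,4g-1\}$ with $y=\rho^c(x^{-1})$, and its \emph{weight} is $\frac12-c\alpha$. In the tiling of the plane by $4g$-gons, $c$ counts the corners on one side of the turn. Note that $c=1$ exactly when $y=x^+$.

For a non-empty reduced word $u$, let $\omega(u)$ be the total weight of its $\ell(u)-1$ turns. For a cyclically reduced word, define $\omega^\circ$ in the same way, but include the turn from the last letter to the first.

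\begin{defn}\label{def:taut}
A non-empty cyclically reduced word $w$ is \emph{$\theta$-taut} if $\omega^\circ(w)\le0$ and $\omega^\circ(w^{-1})\le0$, and if $\omega(u)\le\alpha$ for every non-empty subword $u$ of a cyclic permutation of $w$ or of $w^{-1}$.
\end{defn}

By removing whole periods, we see that $\omega(u)\le\alpha$ then holds for every non-empty subword $u$ of any positive or negative power of $w$.

\begin{lem}\label{lem:taut}
If $w$ is as in Theorem \ref{thm:main}, then $w$ is $\frac1{4g}$-taut.
\end{lem}

\begin{proof}
The word $w$ is non-empty and cyclically reduced. Since $w^{-1}$ is a shortest word for $\gamma^{-1}$, it is enough to check the inequalities for $w$. With $\theta=\frac1{4g}$ we have $4g\alpha=2g-1$, so a turn of size $c$ has weight $\frac1{4g}\big(1-(2g-1)(c-1)\big)$.

Call a word an \emph{$R$-segment} if all its turns have size $1$. An $R$-segment $b$ of length at most $4g$ extends to a cyclic permutation $bb'$ of $R$. So it is equal in $\Gamma_g$ to its \emph{complement} $b'^{-1}$, which has length $4g-\ell(b)$. In particular, no cyclic permutation of $w$ contains an $R$-segment of length $2g+1$.

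Let $u$ be a subword of a cyclic permutation of $w$, of length $m\ge1$. At each turn $xy$ of size $c\ge2$, put $y_j=\rho^j(x^{-1})$ and insert cancelling letters and bars as follows:
\[
x\,y_1\ \big|\ y_1^{-1}y_2\ \big|\ \cdots\ \big|\ y_{c-1}^{-1}\,y .
\]
The number of bars is $p=\sum(c-1)$, summed over the turns of $u$. The new word has $m+2p$ letters, and the bars cut it into $p+1$ blocks. By the definition of $\rho$, each block is an $R$-segment. A block has at most $2g$ old letters and at most two new ones, so its length is at most $4g$.

Replacing every block by its complement gives a word equal to $u$ in $\Gamma_g$. This word cannot be shorter than $u$, so $m\le4g(p+1)-(m+2p)$. Equivalently,
\begin{equation}\label{eq:open}
m\le(2g-1)p+2g .
\end{equation}
Hence $4g\,\omega(u)=(m-1)-(2g-1)p\le2g-1=4g\alpha$.

Now do the same at all $m=\ell(w)$ turns of the cyclic word $w$. There are $p\ge1$ bars, since otherwise $w$ would be conjugate to a power of $R$. This time there are $p$ blocks, and their complements spell a conjugate of $\gamma$. So $m\le4gp-(m+2p)$, that is,
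\begin{equation}\label{eq:closed}
m\le(2g-1)p .
\end{equation}
Hence $4g\,\omega^\circ(w)=m-(2g-1)p\le0$.
\end{proof}

\subsection{A discharging inequality}

For a set $D$ of darts, let $N(D)$ be the number of $e\in D$ with $e^+\notin D$. Given a closed path $L$, we define shared and lone darts of $D$ as in \S\ref{sec:int}.

\begin{lem}\label{lem:discharge}
Let $L$ be a closed path in $X_h$ reading a $\theta$-taut word, and let $D$ be any set of darts. Let $G$ be the graph formed by the edges of $L$ and of $D$, together with their endpoints. Then
\[
\chi(G)\le N(D)-\theta\cdot\#\{\text{shared darts of }D\}.
\]
\end{lem}

\begin{proof}
\emph{Removing lone darts.} Let $e\in D$ be lone, and let $p\in\{0,1,2\}$ count how many of its predecessor and successor lie in $D$. Deleting $e$ from $D$ changes $N(D)$ by $p-1$ and leaves the set of shared darts unchanged. It removes one edge and at most $2-p$ vertices from $G$, so it changes $\chi(G)$ by at least $p-1$. We may therefore assume that every dart of $D$ is shared.

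\medskip
\emph{A potential.} Call $e$ a \emph{boundary dart} if $e\in D$ and $\bar e\notin D$. Its edge then lies on $L$. A \emph{ray} is an infinite path which starts at some position of $L$ and runs around $L$ forever, in either direction. There are finitely many rays, and none of them backtracks.

For a ray $r$, let $\Phi(r)$ be the supremum of $\omega(u)$ over the non-empty words $u$ read by its initial segments. By tautness, $0\le\Phi(r)\le\alpha$. If the first turn of $r$ has size $j$, and $r'$ is $r$ with its first dart removed, then
\begin{equation}\label{eq:shift}
\Phi(r)\ge\tfrac12-j\alpha+\Phi(r').
\end{equation}
For a boundary dart $e$, let $\phi(e)$ be the minimum of $\Phi(r)$ over the rays that begin with $e$. For all other darts put $\phi(e)=0$.

\medskip
\emph{Charges.} Give each dart $e$ of $G$ the charge
\[
q(e)=\begin{cases}
\alpha & \text{if } e\in D,\ \bar e\in D,\\
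\alpha+\phi(\bar e) & \text{if } e\notin D,\ \bar e\in D,\\
\frac12-\phi(e) & \text{if } e\in D,\ \bar e\notin D,\\
\frac12 & \text{if } e\notin D,\ \bar e\notin D.
\end{cases}
\]
Every charge is at least $\theta$, and the charges sum to $|E(G)|-\theta|D|$.

A dart of $D$ has a \emph{loose end} at its terminal vertex if its successor is not in $D$. It has one at its initial vertex if its predecessor is not in $D$. Since $e\mapsto e^+$ is a bijection, there are $N(D)$ loose ends of each kind. Give each of them charge $\frac12$.

Let each vertex collect the charges of the darts leaving it and of the loose ends at it. The total collected is $|E(G)|-\theta|D|+N(D)$. So it suffices to prove that \emph{every vertex $v$ of $G$ collects at least $1$.}

\medskip
\emph{The count at a vertex.} Among the darts leaving $v$, join $e$ to $\rho e$ whenever $\bar e$ and its successor $\rho e$ both lie in $D$. If all $4g$ possible joins are made, then $v$ collects $4g\alpha\ge1$.

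Otherwise, the darts of $G$ leaving $v$ split into maximal joined sequences $e_0,\dots,e_c$, with $e_j=\rho^je_0$ and $0\le c<4g$. We call these \emph{fans}. By maximality, if $e_0\in D$ then $e_0$ has a loose end at $v$, and if $\bar e_c\in D$ then $\bar e_c$ has one. We assign these loose ends to the fan.

Every fan supplies at least $\frac12$. Indeed, if $c\ge1$ then $\bar e_0\in D$, so
\begin{equation}\label{eq:half}
q(e_0)+q(e_c)\ge\alpha+\theta=\tfrac12 .
\end{equation}
If $c=0$, then either $q(e_0)=\frac12$ or the fan has a loose end. We may thus assume that $v$ has just one fan.

If $c=0$, then $v$ has degree one and so is not on $L$. As there are no lone darts, both $e_0$ and $\bar e_0$ lie in $D$, and their two loose ends supply $1$. If $c\ge1$ and the fan has a loose end, then we are done by \eqref{eq:half}.

In the remaining case, $c\ge1$ and both $\bar e_0$ and $e_c$ are boundary darts. The darts $e_1,\dots,e_{c-1}$ each have charge $\alpha$, so $v$ collects
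\begin{equation}\label{eq:collect}
c\alpha+\tfrac12+\phi(\bar e_0)-\phi(e_c).
\end{equation}
Choose a ray $r$ beginning with $\bar e_0$ for which $\Phi(r)=\phi(\bar e_0)$. Its second dart is a dart of $G$ leaving $v$, and is not $e_0$. So it is $e_j$ for some $1\le j\le c$, and the first turn of $r$ has size $j$. If $j=c$, then $\Phi(r')\ge\phi(e_c)$ by the definition of $\phi$. If $j<c$, then $(c-j)\alpha\ge\alpha\ge\phi(e_c)$ and $\Phi(r')\ge0$. In both cases \eqref{eq:shift} gives
\[
\phi(\bar e_0)\ge\tfrac12-c\alpha+\phi(e_c),
\]
so \eqref{eq:collect} is at least $1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:euler}}

Let $w$ be $\theta$-taut, let $(h,z)$ be admissible, and take $L$ and $D$ as in \S\ref{sec:int}. By (A1), at least $4gk$ darts of $D$ are shared. A dart of $D$ has its successor in $D$ unless it is the last dart of a path $P_j$ that ends outside $[2k]$. So $N(D)\le k$ by (A2). Lemma \ref{lem:discharge} now gives
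\begin{equation}\label{eq:final}
\chi(G(h,z))\le k-4g\theta k .
\end{equation}
By Lemma \ref{lem:taut} we may take $\theta=\frac1{4g}$, and then the right-hand side is $0$. This proves Proposition \ref{prop:euler}, and with it Theorem \ref{thm:main}.\qed

\medskip
For the sharper bound we only have to increase $\theta$ slightly.

\begin{proof}[Proof of Theorem \ref{thm:unique}]
We claim that \eqref{eq:open} and \eqref{eq:closed} are now strict. If equality held in either, then replacing the blocks by their complements would turn $w$ into a word $w'$ of the same length representing a conjugate of $\gamma$. By uniqueness, $w'$ would be a cyclic permutation of $w$. So, read cyclically, $w$ and $w'$ would have equally many turns of size $1$.

If $xy$ has size $1$, then $y^{-1}x^{-1}$ has size $4g-1$. Hence no turn inside a complement has size $1$. We now compare the two counts.
\begin{itemize}
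\item Suppose that equality holds in \eqref{eq:open}. Then $u$ contains at least $m-1-p=(2g-2)p+2g-1\ge p+3$ turns of size $1$. The replacement destroys these, and it creates at most $p+2$: one at each bar and one at each end.
\item Suppose that equality holds in \eqref{eq:closed}. Then $w$ has at least $m-p=(2g-2)p>p$ turns of size $1$, while $w'$ has at most $p$.
\end{itemize}
Both cases are contradictory, which proves the claim. The same argument applies to $w^{-1}$.

So the finitely many inequalities in Definition \ref{def:taut} are strict at $\theta=\frac1{4g}$. By continuity, $w$ is $\theta$-taut for some $\theta$ with $\frac1{4g}<\theta\le\frac14$. As $k\ge1$, \eqref{eq:final} shows that the integer $\chi(G(h,z))$ is at most $-1$ for every admissible configuration. Corollary \ref{cor:count} finishes the proof.
\end{proof}

We end by noting that the example at the end of \cite{Cas26} also gives equality in Proposition \ref{prop:euler}.

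\begin{example}
Take $g=2$, $k=1$ and $w=[a_1,b_1]\,u\,[b_2,a_2]\,u$, where $u=b_2^{-1}a_1b_1$. Let $P_1$ close up into an octagon, and let $P_2$ be a simple path disjoint from everything else. Let $L$ run along the two halves of the octagon as it reads the two commutators, returning each time along one further arc that reads $u$. Every dart of $P_1$ is shared, so the configuration is admissible. Its graph has Euler characteristic $-1+1=0$.
\end{example}

\end{document}
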